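\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\lg{\langle}
\def\rg{\rangle}
\def\pa{\partial}
\def\eps{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\bf #1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title[The damped-wave Baouendi-Grushin operator by multipliers]{Sharp resolvent
estimates for the damped-wave Baouendi-Grushin operator by the multiplier method}
\author{Claude}
\date{Autonomous unpublished manuscript}

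\begin{document}

\begin{abstract}
We give a short proof of the resolvent estimates and energy decay rates of Arnaiz
and Sun for the damped Baouendi-Grushin wave equation on $\T^2$. We obtain the
upper and the lower bounds in all three of their geometries (geometric control, an
undamped strip, an undamped line), under weaker assumptions on the damping.

Two integration-by-parts identities replace the two-microlocal measures, the normal
forms and the resolvent estimates for the flat torus. The lower bounds come from two
explicit functions of product form. We also show that for the strip the sharp lower
bound has to be understood along a sequence of frequencies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Waves driven by a subelliptic operator travel slowly in the degenerate direction, and
this limits the effect of a damping. For the Baouendi-Grushin operator damped on a
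horizontal strip, the observability estimates of Burq--Sun \cite{BS} and Letrouit--Sun
\cite{LS} give decay at rate $t^{-1/2}$. The sharp rates were found by Arnaiz and Sun
\cite[Thms.~1--4]{AS}.

Their upper bounds rest on a decomposition in the vertical frequency, on scalar and
operator-valued two-microlocal measures, and on three successive normal forms, which
reduce the horizontally trapped regime to the flat-torus theorems of
\cite{AL,DK,LL}. Their lower bounds use further normal forms, time averages of
approximate solutions, and the quasimodes of \cite{K19}. The purpose of this article
is to prove the four theorems without these tools.

\subsection{Setup}
Let $\T=\R/2\pi\Z$, and let $V\in C^\infty(\T)$ be positive away from $0$, with
$V(0)=V'(0)=0$ and $V''(0)>0$. On $\T^2$ we set
$$\Delta_G=\pa_x^2+V(x)\pa_y^2,\qquad W=V^{1/2},\qquad \nabla_G=(\pa_x,W\pa_y).$$
The damping $b\ge0$ is always continuous and not identically zero. The equation and
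its energy are
\begin{equation}\label{wave}
\pa_t^2u-\Delta_Gu+b\,\pa_tu=0,\qquad
E[u](t)=\tfrac12\big(\|\pa_tu\|^2+\|\nabla_Gu\|^2\big),
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. Initial data are measured in the norm of the
domain of the generator,
$\|(u_0,u_1)\|_D=\|u_0\|+\|\Delta_Gu_0\|+\|u_1\|+\|\nabla_Gu_1\|$.

\begin{definition}
Let $m(t)$ be the supremum of $E[u](t)^{1/2}$ over all data with
$\|(u_0,u_1)\|_D=1$. Equation \eqref{wave} is \emph{stable at rate $t^{-1/\alpha}$}
if $t^{1/\alpha}m(t)$ is bounded. This rate is \emph{optimal} if in addition
$\limsup_{t\to\infty}t^{1/\alpha}m(t)>0$.
\end{definition}

These properties are governed by
$$\mathcal R(h):=\|(-h^2\Delta_G-1\pm ihb)^{-1}\|_{\mathcal L(L^2)},$$
which does not depend on the sign, by complex conjugation.

\subsection{Main results}
The theorems are numbered as in \cite{AS}. The constant $C$ depends only on $V$ and
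$b$. Unless a sequence is specified, the bounds hold for all sufficiently small $h>0$.

\subsubsection{Geometric control condition}
Let $p=\xi^2+V(x)\eta^2$. We consider two conditions:
\begin{itemize}
\item[] (EGCC) every Hamiltonian trajectory of $p$ in $p^{-1}(1)$ passes over $\{b>0\}$;
\item[] (SGCC) $b(0,\cdot)$ is not identically zero.
\end{itemize}
They follow at once from the conditions of the same names in \cite{AS}, which are
stated with time averages.

\begin{thm}\label{t1}
Suppose that $b^{1/2}$ is Lipschitz and that \textnormal{(EGCC)} and
\textnormal{(SGCC)} hold. Then
$$\mathcal R(h)\le Ch^{-2},$$
and \eqref{wave} is stable at rate $t^{-1}$. If $b(0,\cdot)$ vanishes on a non-empty
open interval, then also $\mathcal R(h)\ge C^{-1}h^{-2}$, and the rate is optimal.
\end{thm}

\subsubsection{Rectangular damping}
In the next three theorems, $b=b(y)$ belongs to $W^{2,\infty}(\T)$. We use the condition
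\begin{equation}\label{BH}
|b'|\le Cb^{1-\sigma},\qquad |b''|\le Cb^{1-2\sigma},\qquad
\text{for some }0<\sigma\le\tfrac12 .
\end{equation}
It implies that $b^{1/2}$ is Lipschitz.

\begin{thm}\label{t2}
Suppose that $b$ satisfies \eqref{BH} and vanishes on a non-empty open interval. Then
$$C^{-1}h^{-2}\le\mathcal R(h)\le Ch^{-2-\delta_0},\qquad
\delta_0=\frac{2\sigma}{1+2\sigma},$$
and \eqref{wave} is stable at rate $t^{-1/(1+\delta_0)}$.
\end{thm}

Next, let $\nu\ge2$ and $0\le y_0<\pi$, and suppose that
\begin{equation}\label{model}
b(y)=(|y|-y_0)_+^\nu\ \text{ in a neighborhood of }[-y_0,y_0],\qquad
b>0\ \text{ on }\T\setminus[-y_0,y_0].
\end{equation}
Then \eqref{BH} holds with $\sigma=1/\nu$.

\begin{thm}[Widely undamped case]\label{t3}
Suppose that \eqref{model} holds with $y_0>0$. Then
$$\mathcal R(h)\le Ch^{-2-\frac1{\nu+2}},\qquad
\mathcal R(h_k)\ge C^{-1}h_k^{-2-\frac1{\nu+2}},$$
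for a sequence with $h_k^{-1}=k+O(k^{-1})$. Equation \eqref{wave} is stable at the
optimal rate $t^{-\frac{\nu+2}{\nu+3}}$.
\end{thm}

\begin{rem}
In the arXiv version of \cite[Thm.~3]{AS} the lower bound is stated for every small
$h$, but it is proved, in Section~6 there, along a sequence. The restriction to a
sequence is necessary: Proposition~\ref{half} shows that $\mathcal R(h)=O(h^{-2})$
when $h^{-1}\in\N+\frac12$. This does not affect the optimality of the decay rate.
\end{rem}

A translation in $y$ brings any undamped horizontal line to $\{y=0\}$.

\begin{thm}[Narrowly undamped case]\label{t4}
Suppose that \eqref{model} holds with $y_0=0$. Then
$$C^{-1}h^{-2+\frac1{\nu+1}}\le\mathcal R(h)\le Ch^{-2+\frac1{\nu+1}},$$
and \eqref{wave} is stable at the optimal rate $t^{-\frac{\nu+1}{\nu}}$.
\end{thm}

\begin{rem}
The hypotheses of \cite{AS} imply ours. There, Theorems \ref{t1} and \ref{t2} require
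$b\in W^{k_0,\infty}$ with $k_0$ large, and the derivative bounds \eqref{BH} (in both
variables) with $\sigma$ small. Theorem~\ref{t3} requires $\nu>4$, and
Theorem~\ref{t4} requires $\nu\ge6$. As by-products of its method, \cite{AS} also
describes the semiclassical measures of quasimodes and constructs quasimodes at complex
energies. We neither use nor reprove these by-products.
\end{rem}

\subsection{Structure of the article and strategy of proof}
Section~\ref{s2} contains the a priori estimates. For the upper bounds we do not
decompose $u$ in frequency. We compare $\|u\|$ with the weighted norm $\|Wu\|$, and
then we estimate $\|Wu\|$.

\begin{itemize}
\item[(a)] Subelliptic regime (Section~\ref{s3}). A Rellich--Morawetz identity for the
field $\sin x\,\pa_x+2a(y)\pa_y$ bounds $\|u\|$ by $\|Wu\|$. This field imitates the
dilation $x\pa_x+2y\pa_y$, which was used as a multiplier for the undamped operator
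in \cite[(4.11)]{BS} and \cite[\S2.2]{LS}, after frequency localization. We apply it to
the whole of $u$, and observe that the damping term is controlled by the subelliptic
estimate for $b^{1/2}u$. Shrinking the support of $a$ gives the exponent of
Theorem~\ref{t4}.

\item[(b)] Compact regime (Section~\ref{s4}). Under (EGCC), $\|Wu\|$ is small by the
classical defect measure argument. When $b=b(y)$, we cut $u$ off to a sublevel set of
$b$, as Burq and Hitrik do in \cite{BH}; the width of the cutoff is that of
\cite{DK,K19}. We then apply the multiplier $y\pa_y$ to a \emph{primitive in $y$} of
the truncated function. Applied to the function itself, as in \cite[\S4.2]{AS}, this
multiplier controls $W\pa_yu$. Applied to the primitive, it controls $Wu$. The
identity is exact for every $V$, so there is no need to average $V$ by normal forms.
\end{itemize}

The lower bounds (Sections \ref{s5} and \ref{s6}) use products $\phi(x)\psi(y)$, where
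$\phi$ is an exact eigenfunction of $-\pa_x^2+\eta^2V$ for a suitable real $\eta$.
Ground states of such operators also underlie the constructions in \cite{LS,AS}. The
cosine profile of Section~\ref{s6} comes from Nonnenmacher's appendix to \cite{AL} and
from \cite{K19}. A duality argument spares us the boundary layer problem solved there.

Apart from elementary spectral theory, we use two outside results, both stated in
Appendix~\ref{sA}. The first is the basic calculus of semiclassical measures, which is
needed only for Theorem~\ref{t1}. The second is the abstract passage from resolvent
bounds to energy decay.

\section{Notations and Preliminaries}\label{s2}

\subsection{Global notations}
\begin{itemize}
\item We work with the large parameter $\lambda=h^{-1}$ and put
$$Q=-\Delta_G-\lambda^2,\qquad P=Q+i\lambda b,\qquad
M(\lambda)=\|P^{-1}\|_{\mathcal L(L^2)}=h^2\mathcal R(h).$$
\item $A\lesssim B$ means $A\le CB$, with $C$ independent of $\lambda$ and of the
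function being estimated. The $L^2$ inner product $\lg\cdot,\cdot\rg$ is linear in
its first argument.
\item For $\eta\in\R$ we set $L_\eta=-\pa_x^2+\eta^2V$ on $L^2(\T)$. If
$u=\sum_nu_n(x)e^{iny}$, then $-\Delta_G$ acts on $u_n$ as $L_n$.
\item We fix $\chi\in C_c^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$.
\end{itemize}
By the assumptions on $V$, the function $W$ is Lipschitz and is comparable to $|x|$
on $[-\pi,\pi]$.

\subsection{Reduction to the study of quasimodes}
We start with the usual subelliptic estimate.

\begin{lemma}\label{sub}
There is $c>0$ such that $L_\eta\ge c|\eta|$ for $|\eta|\ge1$. Moreover, for
$u\in C^\infty(\T^2)$ and $v,w\in H^1(\T^2)$,
\begin{equation}\label{subest}
\|\pa_yu\|\lesssim\|\Delta_Gu\|,\qquad
|\lg v,\pa_yw\rg|\lesssim\|\nabla_Gv\|\,\|\nabla_Gw\|.
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in H^1(\T)$, an integration by parts gives
$$\|\phi\|^2=\int_\T(1-\cos x)|\phi|^2-2\Re\int_\T\sin x\;\phi'\bar\phi
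\lesssim\|W\phi\|^2+\|W\phi\|\,\|\phi'\|.$$
Hence $|\eta|\|\phi\|^2\lesssim\|\phi'\|^2+\eta^2\|W\phi\|^2$ for $|\eta|\ge1$. In
particular $|n|\|u_n\|\lesssim\|L_nu_n\|$ and
$\sum_n|n|\|v_n\|^2\lesssim\|\nabla_Gv\|^2$. Now \eqref{subest} follows from
Plancherel and Cauchy--Schwarz.
\end{proof}

Thus $-\Delta_G=\bigoplus_nL_n$ is self-adjoint with compact resolvent, and
$C^\infty(\T^2)$ is a core.\footnote{Its graph norm is equivalent to the $H^2_G$ norm
used in \cite{AS}, by Lemma~\ref{sub} and the identity
$\|L_n\phi\|^2=\|\phi''\|^2+2n^2\|W\phi'\|^2+n^4\|V\phi\|^2-n^2\int V''|\phi|^2$.}
Each eigenfunction is a trigonometric polynomial in $y$. If it vanished on an open
rectangle, each coefficient $u_n$ would vanish on an interval, and hence identically,
by uniqueness for ODEs. Therefore
\begin{equation}\label{UC}
bu\ne0\quad\text{for every eigenfunction $u$ of }\Delta_G .
\end{equation}
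Since $\Im\lg Pu,u\rg=\lambda\|b^{1/2}u\|^2$, it follows that $P$ is injective. It is
Fredholm of index zero, so it is invertible.

In Sections \ref{s2}--\ref{s4} we consider an arbitrary function $u$ with
\begin{equation}\label{norm}
u\in C^\infty(\T^2),\qquad\|u\|=1,\qquad f:=Pu,\qquad\eps:=\|f\|.
\end{equation}
The infimum of $\eps$ over all such $u$ is $M(\lambda)^{-1}$. So the upper bounds in
our theorems amount to lower bounds for $\eps$.

\begin{lemma}\label{apriori}
We have $\lambda\|b^{1/2}u\|^2\le\eps$ and
$\big|\|\nabla_Gu\|^2-\lambda^2\big|\le\eps$. For each fixed real Lipschitz function
$\varphi$,
\begin{equation}\label{loc}
\|\nabla_G(\varphi u)\|^2+\|\varphi\nabla_Gu\|^2
\lesssim\lambda^2\|\varphi u\|^2+\eps+1 .
\end{equation}
\end{lemma}

\begin{proof}
For the first two bounds, take the imaginary and real parts of $\lg f,u\rg$. The last
one follows from the Leibniz rule and the localization formula
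\[\Re\lg f,\varphi^2u\rg=\|\nabla_G(\varphi u)\|^2-\|u\nabla_G\varphi\|^2
-\lambda^2\|\varphi u\|^2.\qedhere\]
\end{proof}

\section{A multiplier estimate in the subelliptic regime}\label{s3}

The next proposition says that a good quasimode cannot have all its mass near $x=0$.

\begin{prop}\label{reduction}
Let $b^{1/2}$ be Lipschitz, and suppose that either
\begin{itemize}
\item[(i)] \textnormal{(SGCC)} holds, and $r=1$; or
\item[(ii)] \eqref{model} holds with $y_0=0$, and $r=\lambda^{-1/(\nu+1)}$.
\end{itemize}
Then, for large $\lambda$ and every $u$ as in \eqref{norm},
\begin{equation}\label{red}
1\lesssim\|Wu\|^2+r\eps .
\end{equation}
\end{prop}

\begin{proof}
In both cases $\lambda^{-1}\le r\le1$. We may assume $r\eps\le1$, so that
$\eps\le\lambda$. It suffices to show that
$$\lambda^2\lesssim\mathcal E:=\lambda^2\|Wu\|^2+\lambda^2r\eps+\lambda,$$
because the last term can be absorbed for large $\lambda$.

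\step{Step 1: The vector field.}
There is a real function $a\in C^\infty(\T_y)$ such that, on $\T^2$,
\begin{equation}\label{a}
|a|\lesssim r,\qquad|a'|\lesssim1,\qquad|a'''|\lesssim\lambda,\qquad
|1-a'|\lesssim V+r\lambda b .
\end{equation}
In case (i), take $a'=1-\rho$, where $\rho$ is smooth, has mean value $1$, and is
supported in $\{y:b(0,y)>0\}$. The last bound holds because $V+b$ is positive on the
compact set $\T\times\supp\rho$.

In case (ii), take $a(y)=y\chi(y/r)$ on $[-\pi,\pi]$. Then
$|a'''|\lesssim r^{-2}\le\lambda$. Moreover $a'=1$ for $|y|\le r$, while
$r\lambda b\gtrsim\lambda r^{\nu+1}=1$ for $r\le|y|\le\pi$.

\step{Step 2: The identity.}
Let $Z=X(x)\pa_x+Y(y)\pa_y$, with $X$ and $Y$ real and smooth. We claim that
\begin{align}
J&:=\Re\lg Qu,\,2Zu+(X'+Y')u\rg\notag\\
&=\int_{\T^2}2X'|u_x|^2+(2VY'-V'X)|u_y|^2-\tfrac12(X'''+VY''')|u|^2 .\label{rellich}
\end{align}
The multiplier is skew-symmetric, so the term $-\lambda^2u$ does not contribute. The
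other terms are obtained by integration by parts:
\begin{align*}
\Re\lg-u_{xx},2Xu_x+X'u\rg&=\textstyle\int2X'|u_x|^2-\frac12X'''|u|^2,\\
\Re\lg-Vu_{yy},2Yu_y+Y'u\rg&=\textstyle\int2VY'|u_y|^2-\frac12VY'''|u|^2,\\
\Re\lg-u_{xx},2Yu_y+Y'u\rg&=\textstyle\int\pa_y(Y|u_x|^2)=0,\\
\Re\lg-Vu_{yy},2Xu_x+X'u\rg&=\textstyle\int V\pa_x(X|u_y|^2)=-\int V'X|u_y|^2 .
\end{align*}
From now on $X=\sin x$ and $Y=2a$.

\step{Step 3: Lower bound for $J$.}
For $C$ large enough,
$$2\cos x\ge1-CV,\qquad4V-V'\sin x\ge V(1-CV).$$
Near $x=0$ these hold with $C=0$, since $V'\sin x/V\to2$. Away from $x=0$ they hold
because $V$ is bounded below. Together with \eqref{a} and \eqref{rellich}, they give
$$J\ge\|\nabla_Gu\|^2
-C\big(\|W\nabla_Gu\|^2+r\lambda\|b^{1/2}\nabla_Gu\|^2+\lambda\big).$$
Put $w=b^{1/2}u$. By Lemma~\ref{apriori}, we have
$\|\nabla_Gu\|^2\ge\lambda^2-\lambda$, $\|W\nabla_Gu\|^2\lesssim\mathcal E$, and
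\begin{equation}\label{w}
\|w\|^2\le\eps/\lambda,\qquad
\|\nabla_Gw\|^2+\|b^{1/2}\nabla_Gu\|^2\lesssim\lambda\eps+1 .
\end{equation}
Hence $J\ge\lambda^2-C\mathcal E$.

\step{Step 4: Upper bound for $J$.}
We substitute $Qu=f-i\lambda bu$ in the definition of $J$. The numbers
$\lg bu,(X'+Y')u\rg$ and $\lg w,(Zb^{1/2})u\rg$ are real, so
\begin{equation}\label{J}
J=\Re\lg f,2Zu+(X'+Y')u\rg+2\lambda\Im\lg w,Zw\rg .
\end{equation}
We have $\|u_x\|\lesssim\lambda$ and, by \eqref{subest},
$\|u_y\|\lesssim\|\Delta_Gu\|\lesssim\lambda^2$. So the first term of \eqref{J} is at
most $C\eps(\lambda+r\lambda^2)\lesssim\mathcal E$.

For the second term we use \eqref{subest} again, then
$\|\nabla_G(aw)\|\lesssim\|w\|+r\|\nabla_Gw\|$, and finally \eqref{w}:
\begin{align*}
|\lg w,Zw\rg|&\le\|w\|\|w_x\|+2|\lg aw,w_y\rg|
\lesssim\|w\|\|\nabla_Gw\|+r\|\nabla_Gw\|^2\\
&\lesssim r^{-1}\|w\|^2+r\|\nabla_Gw\|^2
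\lesssim\frac{\eps}{r\lambda}+r\lambda\eps+r\lesssim r\lambda\eps+1 .
\end{align*}
Thus $J\lesssim\mathcal E$. With Step 3, this gives $\lambda^2\lesssim\mathcal E$.
\end{proof}

\section{Quasimodes in the compact regime}\label{s4}

It remains to estimate $\|Wu\|$.

\subsection{Elliptic geometric control condition}
The part of $p^{-1}(1)$ where $V\ge c>0$ is compact, so the classical argument applies.

\begin{proof}[Proof of the upper bound in Theorem~\ref{t1}]
If the bound fails, there is a sequence $\lambda=h^{-1}\to\infty$ with functions $u$
as in \eqref{norm} for which $\eps\to0$. By Lemma~\ref{apriori},
$$\|bu\|\to0,\qquad h^2Qu=h^2f-ihbu=o_{L^2}(h).$$
We pass to a subsequence with a semiclassical measure $\mu$ (Lemma~\ref{measure}). The
operator $h^2Q$ is symmetric and has principal symbol $p-1$. Hence, for
$q\in C_c^\infty(T^*\T^2)$,
$$\int q\,(p-1)\,d\mu=\lim\lg\Op_h(q)h^2Qu,u\rg=0,\qquad
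\int\{p,q\}\,d\mu=\lim\frac ih\lg[h^2Q,\Op_h(q)]u,u\rg=0.$$
The flow of $p$ is complete, since $p$ and $\eta$ are conserved. So $\supp\mu$ is an
invariant subset of $p^{-1}(1)$. It has no point over $\{b>0\}$, because
$\|\zeta u\|\to0$ for every $\zeta\in C_c^\infty(\{b>0\})$. By (EGCC), $\mu=0$.

Let $\chi_R$ be the Fourier multiplier $\chi(h|D|/R)$ on $\T^2$. Then
$\lg\chi_R(Vu),u\rg\to0$ for each $R>0$, since $\mu=0$. On the other hand,
$$\|(1-\chi_R)(Vu)\|\le R^{-1}h\|\nabla(Vu)\|
\lesssim R^{-1}h\big(\|\nabla_Gu\|+1\big)\lesssim R^{-1}.$$
Therefore $\|Wu\|^2=\lg Vu,u\rg\to0$, which contradicts \eqref{red} with $r=1$.
\end{proof}

\subsection{Analysis for rectangular dampings}\label{s42}
Let $b=b(y)$ satisfy \eqref{BH}. We set
$$s=\lambda^{-\frac1{1+2\sigma}},\qquad\ell=s^\sigma,\qquad
\Lambda=\{y\in\T:0<b(y)\le2s\},$$
so that $\lambda s=\ell^{-2}$. Let $I=[y_1,y_2]$ be an interval of length
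$|I|\le2\pi$ whose interior covers $\{b\le2s\}$ modulo $2\pi$. For large $\lambda$ we
may always take $I=[y_1,y_1+2\pi]$, with $y_1$ a maximum point of $b$.

\begin{prop}\label{weighted}
Let $\Gamma=\ell^2+|I|^2+|I|^3|\Lambda|\ell^{-2}$. For every $u$ as in \eqref{norm},
$$\|Wu\|^2\lesssim\Gamma\eps+(\Gamma\eps)^{1/2}.$$
\end{prop}

\begin{proof}[Proof of the upper bounds in Theorems \ref{t2}, \ref{t3} and \ref{t4}]
Condition (SGCC) holds because $b=b(y)$ is not identically zero. Propositions
\ref{reduction} and \ref{weighted} give
$1\lesssim(r+\Gamma)\eps+(\Gamma\eps)^{1/2}$, and hence
$$M(\lambda)\lesssim r+\Gamma .$$
\begin{itemize}
\item In Theorem~\ref{t2}, $r=1$ and $|I|,|\Lambda|\le2\pi$. So
$M(\lambda)\lesssim\ell^{-2}=\lambda^{\delta_0}$.
\item In Theorem~\ref{t3}, $r=1$, $\ell=s^{1/\nu}=\lambda^{-1/(\nu+2)}$ and
$|\Lambda|\le4\ell$. So $M(\lambda)\lesssim\ell^{-1}=\lambda^{1/(\nu+2)}$.
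\item In Theorem~\ref{t4}, $\ell$ is the same, $|\Lambda|\le4\ell$, and we can take
$I=[-2\ell,2\ell]$. So $\Gamma\lesssim\ell^2\le r=\lambda^{-1/(\nu+1)}$, and
$M(\lambda)\lesssim\lambda^{-1/(\nu+1)}$.\qedhere
\end{itemize}
\end{proof}

Proposition~\ref{weighted} rests on the following lemma. It plays the role of the
one-dimensional estimate with right-hand side in $H^{-1}$ used in \cite{BZ,BH}, but it
needs no separation of variables.

\begin{lemma}\label{primitive}
Let $v\in H^2(\T\times I)$ and $g_1\in H^1(\T\times I)$ vanish near $y=y_1$ and
$y=y_2$, and suppose that $Qv=g+V\pa_yg_1$. Put $U(x,y)=\int_{y_1}^yv(x,t)\,dt$. Then
$$\|Wv\|^2\lesssim|I|\Big(\|g\|_{L^1_yL^2_x}\|U\|_{L^\infty_yL^2_x}
+\|g_1\|\,\|v\|\Big),$$
with a constant depending only on $\max V$.
\end{lemma}

\begin{proof}
Let $G=\int_{y_1}^yg$. Integrating the equation in $y$ gives $QU=G+Vg_1$. We pair this
with $N=2(y-y_2)U_y+U$. For fixed $y$, with norms and inner products in $L^2(\T_x)$,
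$$\Re\lg QU,N\rg=2\|WU_y\|^2+\frac d{dy}\Big[(y-y_2)
\big(\|U_x\|^2-\lambda^2\|U\|^2-\|WU_y\|^2\big)-\Re\lg VU_y,U\rg\Big].$$
The bracket vanishes at $y_1$, where $U=U_y=0$. It also vanishes at $y_2$, where
$U_y=v=0$. Integrating over $I$, we get
$$2\|Wv\|^2=\Re\lg G,N\rg+\Re\lg Vg_1,N\rg .$$
For the second term we use $\|N\|\le3|I|\|v\|$. In the first term we integrate by
parts in $y$, again without boundary terms:
\[|\lg G,N\rg|=|\lg G+2(y-y_2)g,\,U\rg|
\le3|I|\,\|g\|_{L^1_yL^2_x}\|U\|_{L^\infty_yL^2_x}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{weighted}]
Let $\theta=\chi(b/s)$ and $d=(\lambda b)^{1/2}$. By \eqref{BH},
$|\theta'|\lesssim\ell^{-1}$ and $|\theta''|\lesssim\ell^{-2}$. The function
$\ell d=(b/s)^{1/2}$ is at least $1$ on the supports of $1-\theta$, $\theta'$ and
$\theta''$, and at most $\sqrt2$ on the support of $\theta$. Therefore
\begin{equation}\label{theta}
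1-\theta\le\ell d,\qquad|\theta'|\lesssim d\,\mathbf 1_\Lambda,\qquad
|\theta''|+\lambda b\theta\lesssim\ell^{-1}d\,\mathbf 1_\Lambda .
\end{equation}
The function $v=\theta u$ solves $Qv=g+V\pa_yg_1$, with
$$g=\theta f+(V\theta''-i\lambda b\theta)u,\qquad g_1=-2\theta'u .$$
By Lemma~\ref{apriori}, $\|du\|^2\le\eps$. So \eqref{theta} and Cauchy--Schwarz in $y$
give
\begin{equation}\label{sources}
\|u-v\|\le\ell\eps^{1/2},\qquad\|g_1\|\lesssim\eps^{1/2},\qquad
\|g\|_{L^1_yL^2_x}\lesssim|I|^{1/2}\eps+|\Lambda|^{1/2}\ell^{-1}\eps^{1/2}.
\end{equation}
Since $\|v\|\le1$ and $\|U\|_{L^\infty_yL^2_x}\le|I|^{1/2}$, Lemma~\ref{primitive}
yields
\[\|Wu\|^2\lesssim\|u-v\|^2+\|Wv\|^2\lesssim(\ell^2+|I|^2)\eps
+\big(|I|^{3/2}|\Lambda|^{1/2}\ell^{-1}+|I|\big)\eps^{1/2}.\qedhere\]
\end{proof}

\section{Construction of subelliptic quasimodes}\label{s5}

\begin{prop}\label{lower1}
Let $b$ be Lipschitz on $\T^2$, and fix $y_*\in\R$ and $K>0$. Suppose that $\lambda$
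is large, $\lambda^{-1}\le r\le1$, and $\lambda b(0,y)\le K/r$ for $|y-y_*|\le2r$.
Then $M(\lambda)\gtrsim r$.
\end{prop}

This gives the lower bounds in Theorems \ref{t1} and \ref{t2}, with $r$ a small
constant. It gives the lower bound in Theorem~\ref{t4} with $y_*=0$,
$r=\lambda^{-1/(\nu+1)}$ and $K=2^\nu$.

\begin{proof}
The lowest eigenvalue $e(\eta)$ of $L_\eta$ is continuous in $\eta$, and tends to
infinity with $\eta$ by Lemma~\ref{sub}. The trial function $\chi(\eta^{1/2}x)$ shows
that $e(\eta)\lesssim\eta$ for $\eta\ge1$. So for every large $\lambda$ there are
$\eta\gtrsim\lambda^2$ and a real function $\phi$ with
$$L_\eta\phi=\lambda^2\phi,\qquad\|\phi\|=1.$$
Pairing this equation with $\phi$, and then with $V\phi$, we find
$$\eta^2\|W\phi\|^2\le\lambda^2,\qquad
\|W\phi'\|^2+\eta^2\|V\phi\|^2=\lambda^2\|W\phi\|^2+\frac12\int_\T V''\phi^2 .$$
The first relation gives $\lambda\|W\phi\|\lesssim1$. The second then gives
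$\eta\|V\phi\|\lesssim1$.

Let $\psi(y)=\chi((y-y_*)/r)$ and
$$u(x,y)=\phi(x)e^{i\eta y}\psi(y).$$
The support of $\psi$ is shorter than $2\pi$, so $u$ defines a smooth function on
$\T^2$ even if $\eta\notin\Z$. We have
$$Pu=-V\phi\,e^{i\eta y}(2i\eta\psi'+\psi'')+i\lambda bu .$$
Since $b$ is Lipschitz, $\lambda b\lesssim r^{-1}+\lambda W$ on $\supp u$. Hence
\[\|Pu\|\lesssim\Big(\|V\phi\|\,(\eta r^{-1}+r^{-2})+r^{-1}+\lambda\|W\phi\|\Big)\|u\|
\lesssim r^{-1}\|u\|.\qedhere\]
\end{proof}

\section{Construction of quasimodes in the horizontal trapped regime}\label{s6}

We keep the notations $\ell,\Lambda,\theta,d$ of Section~\ref{s42}.

\subsection{Proof of the lower bound in Theorem~\ref{t3}}
Let $\kappa=\pi/(2y_0)$. By the min--max principle, for each $k\in\N$ the operator
$L_\kappa$ has an eigenvalue $\lambda_k^2\in[k^2,k^2+\kappa^2\max V]$. We set
$h_k=\lambda_k^{-1}$. Take $\lambda=\lambda_k$ with $k$ large, let $\phi$ be a
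corresponding normalized eigenfunction, and put
$$u(x,y)=\phi(x)\,\theta(y)\cos\kappa y,\qquad|y|\le\pi .$$
Since $\theta$ vanishes near $\pm\pi$ and equals $1$ on $[-y_0,y_0]$, we have
$u\in H^2(\T^2)$ and $\|u\|^2\ge y_0$. Moreover,
$$Pu=\phi\,\big[\,2\kappa V\theta'\sin\kappa y
+(i\lambda b\theta-V\theta'')\cos\kappa y\,\big].$$
On $\Lambda$ we have $y_0<|y|\le y_0+2\ell$, so $|\cos\kappa y|\lesssim\ell$ there. By
\eqref{theta},
\begin{equation}\label{small}
|Pu|\lesssim d\,|\phi|\,\mathbf 1_\Lambda,\qquad
\|\phi\mathbf 1_\Lambda\|\lesssim\ell^{1/2}.
\end{equation}

To exploit the factor $d$ we use the quadratic estimate for dissipative operators,
familiar from Mourre's method \cite{Mo}. Let $z=(P^*)^{-1}u$. Then
$$\|dz\|^2=-\Im\lg P^*z,z\rg\le\|u\|\,\|z\|\le M(\lambda)\|u\|^2 .$$
Combining this with \eqref{small}, we obtain
$$\|u\|^2=\lg Pu,z\rg\lesssim\ell^{1/2}\|dz\|\le\big(\ell M(\lambda)\big)^{1/2}\|u\| .$$
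Thus $M(\lambda_k)\gtrsim\ell^{-1}=\lambda_k^{1/(\nu+2)}$. \qed

\subsection{Non-resonant frequencies}
The last proposition is not needed for Theorems \ref{t1}--\ref{t4}. It shows that the
lower bound just proved cannot hold for all large $\lambda$.

\begin{prop}\label{half}
If $b=b(y)$ satisfies \eqref{BH}, then $M(\lambda)\lesssim1$ for large
$\lambda\in\N+\frac12$.
\end{prop}

\begin{proof}
Let $u$ be as in \eqref{norm}, with $\eps\le1$. By Lemma~\ref{apriori},
$\|Qu\|\lesssim\lambda^{1/2}$. The distance from $\lambda^2$ to the spectrum of $L_0$
is $\lambda-\frac14$. So, for a small constant $c>0$, its distance to the spectrum of
$L_n$ is at least $\lambda/2$ whenever $|n|\le c\lambda^{1/2}$. This gives the first
of the bounds
$$\sum_{|n|\le c\lambda^{1/2}}\|u_n\|^2\lesssim\lambda^{-1},\qquad
\sum_{|n|>c\lambda^{1/2}}\frac{\|u_n\|}{|n|}\lesssim\lambda^{-1/4};$$
the second follows from Cauchy--Schwarz. Hence $\int_{y_1}^yu$ is
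$O(\lambda^{-1/4})$ in $L^2_x$, uniformly for $y\in I$.

Let $v=\theta u$. As $\|u-v\|\le\ell$ and $\lambda^{-1/4}\le\ell$, the primitive of
$v$ satisfies $\|U\|_{L^\infty_yL^2_x}\lesssim\ell$. Lemma~\ref{primitive} and
\eqref{sources} now give $\|Wu\|^2\lesssim\eps^{1/2}$. By \eqref{red} with $r=1$, we
conclude that $\eps\gtrsim1$.
\end{proof}

\appendix

\section{Two black-box lemmas}\label{sA}

\begin{lemma}[{\cite[Chaps.~4, 5 and 14]{Z}}]\label{measure}
Let $\Op_h$ be the semiclassical Weyl quantization on $\T^2$, and let $q$ range over
$C_c^\infty(T^*\T^2)$.
\begin{itemize}
\item[(a)] $\Op_h(q)$ is bounded on $L^2$, uniformly in $h$. If $A_h$ is a
semiclassical differential operator with smooth coefficients and principal symbol
$a_0$, then, modulo $O_{\mathcal L(L^2)}(h)$,
$$\Op_h(q)A_h=\Op_h(qa_0),\qquad\tfrac ih[A_h,\Op_h(q)]=\Op_h(\{a_0,q\}).$$
\item[(b)] Let $(u_h)$, $h\to0$, be a bounded sequence in $L^2(\T^2)$. There are a
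subsequence and a finite non-negative Radon measure $\mu$ on $T^*\T^2$ such that
$\lg\Op_h(q)u_h,u_h\rg\to\int q\,d\mu$ for all $q$.
\end{itemize}
\end{lemma}

The second lemma is a form of the Borichev--Tomilov theorem \cite{BT}.

\begin{lemma}[{\cite[Prop.~2.4]{AL}}]\label{abstract}
Let $A\ge0$ be a self-adjoint operator with compact resolvent on a Hilbert space. Let
$B$ be a bounded operator such that $B^*\varphi\ne0$ for every eigenvector $\varphi$
of $A$. Suppose that $\alpha>0$ and
$$\|(A-\lambda^2+i\lambda BB^*)^{-1}\|=O(|\lambda|^{\alpha-1})
\quad\text{as }\lambda\to\pm\infty .$$
Then the solutions of $u''+Au+BB^*u'=0$ satisfy, for $t>0$,
$$\|u'(t)\|+\|A^{1/2}u(t)\|\le Ct^{-1/\alpha}\|(u(0),u'(0))\|_{D(A)\times D(A^{1/2})}.$$
\end{lemma}

\section{From resolvent estimates to energy decay}

By \eqref{UC}, Lemma~\ref{abstract} applies to $A=-\Delta_G$ and $B=b^{1/2}$. It gives
the rates in Theorems \ref{t1}--\ref{t4}, with
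$$\alpha=1,\qquad\alpha=1+\delta_0,\qquad\alpha=\frac{\nu+3}{\nu+2},\qquad
\alpha=\frac\nu{\nu+1},$$
respectively. The optimality statements follow from the lower bounds and the next
lemma, a variant of \cite[Prop.~1.3]{BD}.

\begin{lemma}
Let $\alpha>0$. If $M(\lambda)\gtrsim\lambda^{\alpha-1}$ along a sequence
$\lambda\to\infty$, then $\limsup_{t\to\infty}t^{1/\alpha}m(t)>0$.
\end{lemma}

\begin{proof}
Along the sequence, choose $u$ as in \eqref{norm} with $\eps\le C_1\lambda^{1-\alpha}$.
Let $w$ solve \eqref{wave} with data $(u,i\lambda u)$. By Lemma~\ref{apriori} and the
equation $Pu=f$, we have $\|(u,i\lambda u)\|_D\lesssim\lambda^2$.

The function $z=e^{i\lambda t}u$ has the same data, and solves the same equation with
source $e^{i\lambda t}f$. Therefore $\frac d{dt}E[z-w]\le\eps\,(2E[z-w])^{1/2}$, which
gives $(2E[z-w](t))^{1/2}\le\eps t$. On the other hand $(2E[z])^{1/2}\ge\lambda$. At
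time $t=\lambda^\alpha/(2C_1)$ we thus have $(2E[w](t))^{1/2}\ge\lambda/2$. Hence
$m(t)\gtrsim\lambda^{-1}\gtrsim t^{-1/\alpha}$.
\end{proof}

\end{document}
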